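\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\psh}{{\rm PSH}}
\newcommand{\vol}{{\rm Vol}}
\newcommand{\vep}{\varepsilon}

\title{Singularities of full mass currents\\ via the comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas, Di Nezza and Lu proved that a full mass potential in a big class has the
Lelong numbers and multiplier ideals of a potential with minimal singularities.
They also proved that $\Ec(X,\eta)\cap\psh(X,\theta)\subset\Ec(X,\theta)$ when
$\{\theta\}$ is big and $\{\eta\}$ is big and nef. We give a short proof of this
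theorem. Its pluripotential part consists of one balayage on a ball and two
applications of the comparison principle. The second application proves Witt
Nystr\"om's monotonicity theorem in a few lines. We also recover the envelope
characterization and the additivity theorem for full mass currents.
\end{abstract}

\section{Introduction and main results}

Bedford and Taylor \cite{BT82,BT87} developed the theory of the complex
Monge--Amp\`ere operator for bounded plurisubharmonic functions. On a compact
K\"ahler manifold $(X,\omega)$, their construction leads to a non-pluripolar
Monge--Amp\`ere measure for every potential, both in K\"ahler classes \cite{GZ07}
and in big classes \cite{BEGZ10}. The potentials whose measure has the largest
possible mass form the class $\Ec(X,\theta)$, in which degenerate
Monge--Amp\`ere equations are naturally solved.

Such a potential may be more singular than the least singular potential
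$V_\theta$. The main theorem of Darvas, Di Nezza and Lu \cite{DDL18a}, which
settled a question from \cite{DGZ16}, says that the usual local invariants do not
detect the difference. The notation is recalled in Section \ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{DDL18a}}]\label{thm:main}
Let $\{\theta\}$ be a big class on a compact K\"ahler manifold $(X,\omega)$.\\
(i) If $\varphi\in\Ec(X,\theta)$, then for all $x\in X$ and $t>0$,
\[
\nu(\varphi,x)=\nu(V_\theta,x),\qquad \Ic(t\varphi,x)=\Ic(tV_\theta,x).
\]
(ii) For every big and nef class $\{\eta\}$,
\[
\Ec(X,\eta)\cap\psh(X,\theta)\subset\Ec(X,\theta),
\]
and all Lelong numbers of all elements of $\Ec(X,\eta)$ vanish.
\end{theorem}

The purpose of this note is to give a simpler proof. We deduce both parts from
the following criterion.

\begin{theorem}\label{thm:criterion}
Let $\{\theta\}$ be big and $\varphi\in\psh(X,\theta)$. Then
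$\varphi\in\Ec(X,\theta)$ if and only if for every $\vep>0$ there is
$\rho\in\psh(X,\vep\omega)$ such that $\varphi\geq V_\theta+\rho$.
\end{theorem}

The original proof of Theorem \ref{thm:main} solves Monge--Amp\`ere equations
and develops weak geodesics in big classes. Geodesics became unnecessary after
Witt Nystr\"om's monotonicity theorem \cite{WN19} and the relative theory of
\cite{DDL18b}. Vu \cite{Vu20} later treated the Lelong numbers by intersection
theory of currents.

The shortest earlier route that we know, and the closest to ours, goes through
envelopes of differences. Darvas, Di Nezza and Lu showed that, for $\varphi$ of
full mass, $b\varphi-(b-1)V_\theta$ has a $\theta$-psh minorant for all $b>1$
(see \cite{DDL21} and \cite[Theorem 3.10]{DDL25}). Alehyane, Lu and Salouf
\cite[Proposition 3.1]{ALS25} derive the converse from monotonicity. Dang
\cite[Proposition 2.10]{Dan22} showed that the $\omega$-psh envelope of
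$b(\varphi-V_\theta)$ lies in $\Ec(X,\omega)$. Dang, Do and Pham \cite{DDP25}
turn this into a characterization of full mass, which they apply to Lelong
numbers and to inclusions like the one in (ii). Theorem \ref{thm:criterion} is a
variant of these results, and we do not claim its statement as new. The idea of
bounding a sequence of envelopes from below by counting mass also comes from
these works.

What we simplify is the proof. The route just described rests on three
preliminary results:
\begin{itemize}
\item[(a)] the measure of the envelope of an unbounded quasi-continuous obstacle
is carried by the contact set, which is proved by capacity estimates and
convergence in capacity \cite[Chapter 2]{DDL25};
\item[(b)] the inequality $\theta_u^n\leq\theta_v^n$ on $\{u=v\}$ when
$u\leq v$;
\item[(c)] the monotonicity theorem. It has several proofs
\cite{WN19,LN22,Lu21,Vu21}. The short one in \cite{DDP25} first treats equal
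singularity types for semipositive forms, then changes the class by a polynomial
identity, and concludes with a convergence theorem.
\end{itemize}
We dispense with (a) and (b) by replacing $\varphi$ in the obstacle with a
continuous function $g$ that is \emph{strictly larger}. For quasi-psh $u$ the
obstacle $g-u$ is lower semicontinuous, so balayage on a ball suffices to locate
the measure of its envelope $h$. Since $g>\varphi$, the contact set lies in
$\{\varphi<u+h\}$, where the comparison principle applies to $\varphi$ itself.
As for (c), we prove it directly in the big class by one more use of the
comparison principle.

Thus, beyond the basic facts listed in Section \ref{sec:prelim}, the proof of
Theorem \ref{thm:main} uses no capacities, no quasi-continuity and no convergence
theorem for Monge--Amp\`ere measures. As in \cite{DDL18a}, the assertion on
multiplier ideals also uses the strong openness theorem of Guan and Zhou. We need
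only its basic form, rather than the version for increasing sequences.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} states the background results. Theorem
\ref{thm:criterion} is proved in Section \ref{sec:criterion} and Theorem
\ref{thm:main} in Section \ref{sec:proof}. Section \ref{sec:appl}, on which
nothing else depends, recovers the two other principal results of \cite{DDL18a}.

\section{Pluripotential theory in big cohomology classes}\label{sec:prelim}

\subsection{Non-pluripolar Monge--Amp\`ere measures}

Throughout, $X$ is connected of dimension $n$, and $\theta,\eta$ are smooth closed
real $(1,1)$-forms. We write $\theta_u=\theta+dd^cu$, and $\psh(X,\theta)$ is the
set of quasi-psh functions $u\not\equiv-\infty$ with $\theta_u\geq0$. The class
$\{\theta\}$ is \emph{big} if $\theta_\psi\geq\delta\omega$ for some
$\psi\in\psh(X,\theta)$ and $\delta>0$. It is \emph{nef} if for every $\vep>0$
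there is a smooth $f$ with $\theta_f\geq-\vep\omega$.

For $\{\theta\}$ big, $V_\theta$ denotes the largest nonpositive $\theta$-psh
function. Hence $u\leq V_\theta+\sup_Xu$ for all $u\in\psh(X,\theta)$. We write
$\theta_u^n$ for the non-pluripolar product $\langle(\theta+dd^cu)^n\rangle$ and
set
\[
\vol(\theta)=\int_X\theta_{V_\theta}^n,\qquad
\Ec(X,\theta)=\Big\{u\in\psh(X,\theta):\int_X\theta_u^n=\vol(\theta)\Big\}.
\]
We use three basic properties from \cite[Section 1]{BEGZ10}.
\begin{itemize}
\item[(P1)] The non-pluripolar product of $n$ closed positive $(1,1)$-currents is
a finite positive measure vanishing on pluripolar sets. It is symmetric and
multilinear. In particular $\langle S^n\rangle\geq\langle T^n\rangle$ if
$S\geq T\geq0$.
\item[(P2)] If $u,v\in\psh(X,\theta)$, then $\theta_{\max(u,v)}^n=\theta_u^n$ on
$\{u>v\}$.
\item[(P3)] If $u\in\psh(X,\theta)$, then $\int_X\theta_u^n\leq\vol(\theta)$, with
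equality when $u=V_\theta+O(1)$.
\end{itemize}
They give the \emph{comparison principle} \cite[Corollary 2.3]{BEGZ10}:
\begin{equation}\label{eq:CP}
\int_{\{\varphi<u\}}\theta_u^n\leq\int_{\{\varphi<u\}}\theta_\varphi^n,
\qquad \varphi\in\Ec(X,\theta),\ u\in\psh(X,\theta).
\end{equation}
Indeed, for $s>0$, applying (P2) and (P3) to $\max(\varphi,u-s)$ yields
\[
\int_{\{\varphi<u-s\}}\theta_u^n
\leq\vol(\theta)-\int_{\{\varphi>u-s\}}\theta_\varphi^n
=\int_{\{-\infty<\varphi\leq u-s\}}\theta_\varphi^n,
\]
and one lets $s\to0$.

\subsection{Classical facts on plurisubharmonic functions}

Let $u$ be quasi-psh. Its Lelong number $\nu(u,x)$ is the supremum of the
$\gamma\geq0$ such that $u(z)\leq\gamma\log\|z-x\|+O(1)$ near $x$. It is additive
in $u$. The multiplier ideal $\Ic(u,x)$ consists of the germs $f\in\mathcal O_x$
for which $|f|^2e^{-u}$ is integrable near $x$.

\smallskip\noindent\emph{Balayage} \cite[Proposition 9.1]{BT82}. Let $v$ be psh
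and bounded near the closure of a ball $B\subset\mathbb C^n$. There is a psh
function $\tilde v\geq v$, equal to $v$ outside $B$, such that
$(dd^c\tilde v)^n=0$ in $B$.

\smallskip\noindent\emph{Integrability} (\cite[Proposition 2.7]{GZ05},
\cite[Proposition 2.1]{Tia87}). There are $C,\alpha>0$ such that
\begin{equation}\label{eq:int}
\int_X(\sup_Xh-h)\,\omega^n\leq C,\qquad \int_Xe^{-\alpha h}\omega^n<\infty
\qquad\text{for all }h\in\psh(X,\omega).
\end{equation}

\noindent\emph{Strong openness} \cite{GuZh15}. If $u$ is quasi-psh and
$|f|^2e^{-u}$ is integrable near $x$, then so is $|f|^2e^{-qu}$ for some $q>1$.
As $f$ is locally bounded, $|f|^2e^{-u}$ is then in $L^q$ near $x$.

\section{A criterion for full mass}\label{sec:criterion}

\subsection{Two applications of the comparison principle}

The first lemma moves the potential of any K\"ahler current below any potential
of full mass.

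\begin{lemma}\label{lem:below}
Let $\varphi\in\Ec(X,\theta)$, and let $u\in\psh(X,\theta)$ satisfy
$\theta_u\geq\vep\omega$ with $\vep>0$. Then $u+h\leq\varphi$ for some
$h\in\psh(X,\vep\omega)$.
\end{lemma}

\begin{proof}
Rescaling $\omega$ and shifting $u$, we may assume that $\vep=1$ and $u\leq0$.
Since $\varphi$ is upper semicontinuous, there are continuous functions
$g_j>\varphi$ decreasing to $\varphi$. Put
\[
\mathcal F_j=\{h\in\psh(X,\omega):u+h\leq g_j\},\qquad h_j=(\sup\mathcal F_j)^*.
\]
The family $\mathcal F_j$ contains the constant $\min_Xg_j$. Its members satisfy
$\int_Xh\,\omega^n\leq\int_X(g_j-u)\,\omega^n$, so they are uniformly bounded
above by \eqref{eq:int}. Thus $(h_j)$ is a decreasing sequence of bounded
$\omega$-psh functions. The inequality $u+h_j\leq g_j$ holds almost everywhere,
hence everywhere, because $u+h_j$ is quasi-psh and $g_j$ is continuous.

Suppose that $u+h_j<g_j$ at a point $x$, and write $\omega=dd^cp$ near $x$. By
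semicontinuity there are a ball $B$ centered at $x$ and a constant $c$ with
$p+h_j\leq c\leq p+g_j-u$ on $\overline B$. By the maximum principle, the balayage
of $p+h_j$ is still at most $c$ on $B$. It therefore defines a member of
$\mathcal F_j$ lying above $h_j$, which must be $h_j$ itself. So
$\omega_{h_j}^n=0$ on $B$.

Consequently $\omega_{h_j}^n$ is carried by
$\{u+h_j=g_j\}\subset\{\varphi<u+h_j\}$. Since
$\theta_{u+h_j}\geq\omega_{h_j}$ and $u\leq0$, (P1) and \eqref{eq:CP} give
\[
0<\int_X\omega^n=\int_{\{\varphi<u+h_j\}}\omega_{h_j}^n
\leq\int_{\{\varphi<u+h_j\}}\theta_{u+h_j}^n
\leq\int_{\{\varphi<\sup_Xh_j\}}\theta_\varphi^n.
\]
If $\sup_Xh_j\to-\infty$, the last term would tend to
$\theta_\varphi^n(\{\varphi=-\infty\})=0$. Hence $h_j$ decreases to some
$h\in\psh(X,\omega)$, and $u+h\leq\lim_j g_j=\varphi$.
\end{proof}

The second lemma is the monotonicity theorem of \cite{WN19}. The device of
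slightly weakening one of the two singularities is classical. It appears in
Demailly's comparison theorems for Lelong numbers \cite{Dem93}, and in the proof
of monotonicity in \cite{DDP25}, which follows \cite{ACCP09}.

\begin{lemma}\label{lem:mono}
If $u,v\in\psh(X,\theta)$ and $u\leq v$, then
$\int_X\theta_u^n\leq\int_X\theta_v^n$.
\end{lemma}

\begin{proof}
Fix $\lambda\in(0,1)$. For $t>0$ put
\[
v_\lambda=\lambda v+(1-\lambda)V_\theta,\qquad
w_t=\max(v_\lambda,V_\theta-\lambda t),\qquad
G_t=\{w_t<u+(1-\lambda)t\}.
\]
On $G_t$ the function $u$ is finite, hence so are $v$ and $V_\theta$, and we have
$v_\lambda<v+(1-\lambda)t$. This inequality says that $v>V_\theta-t$, that is,
$v_\lambda>V_\theta-\lambda t$. So $\theta_{w_t}^n=\theta_{v_\lambda}^n$ on $G_t$
by (P2). As $w_t\in\Ec(X,\theta)$ by (P3), we obtain from \eqref{eq:CP}
\[
\int_{G_t}\theta_u^n\leq\int_{G_t}\theta_{w_t}^n\leq\int_X\theta_{v_\lambda}^n.
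\]
The sets $G_t$ increase to $\{u>-\infty\}$ as $t\to\infty$. By (P1) it follows
that
\[
\int_X\theta_u^n\leq\int_X\theta_{v_\lambda}^n
=\lambda^n\int_X\theta_v^n+O(1-\lambda).
\]
Now let $\lambda\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:criterion}}

Fix $\psi\in\psh(X,\theta)$ and $\delta,A>0$ with $\psi\leq0$,
$\theta_\psi\geq\delta\omega$ and $\theta\leq A\omega$. For $s\in(0,1)$ put
$u_s=(1-s)V_\theta+s\psi$. Since $\psi\leq V_\theta\leq0$, we have
\[
V_\theta+s\psi\leq u_s\leq V_\theta,\qquad
\theta_{u_s}\geq(1-s)\theta_{V_\theta}+s\delta\omega.
\]

If $\varphi\in\Ec(X,\theta)$, Lemma \ref{lem:below} gives
$h\in\psh(X,s\delta\omega)$ with
\[
\varphi\geq u_s+h\geq V_\theta+(s\psi+h).
\]
The function $\rho=s\psi+h$ is $s(A+\delta)\omega$-psh, and $s$ can be taken
arbitrarily small.

Conversely, suppose that for each $s$ there is $\rho\in\psh(X,s\delta\omega)$ with
$\varphi\geq V_\theta+\rho$. Then $u_s+\rho\leq\varphi$ and
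$\theta_{u_s+\rho}\geq(1-s)\theta_{V_\theta}\geq0$. By Lemma \ref{lem:mono} and
(P1),
\[
\int_X\theta_\varphi^n\geq\int_X\theta_{u_s+\rho}^n\geq(1-s)^n\vol(\theta).
\]
Letting $s\to0$ shows that $\varphi\in\Ec(X,\theta)$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of (i)]
Since $\varphi\leq V_\theta+\sup_X\varphi$, we have
$\nu(\varphi,x)\geq\nu(V_\theta,x)$ and
$\Ic(t\varphi,x)\subset\Ic(tV_\theta,x)$. For each $\vep>0$, Theorem
\ref{thm:criterion} provides $h_\vep\in\psh(X,\omega)$ with
\begin{equation}\label{eq:lower}
\varphi\geq V_\theta+\vep h_\vep.
\end{equation}
By \eqref{eq:int} the function $e^{-\alpha h_\vep}$ is integrable, which forces
$\nu(h_\vep,x)\leq2n/\alpha$. Hence
$\nu(\varphi,x)\leq\nu(V_\theta,x)+2n\vep/\alpha$, and letting $\vep\to0$ gives
the equality of Lelong numbers.

Taking $\vep=\alpha/p$ in \eqref{eq:lower} shows that
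$e^{p(V_\theta-\varphi)}\leq e^{-\alpha h_\vep}$ almost everywhere. Thus
$e^{t(V_\theta-\varphi)}$ belongs to $L^p(X)$ for every finite $p$. If
$f\in\Ic(tV_\theta,x)$, then by strong openness $|f|^2e^{-tV_\theta}$ is in $L^q$
near $x$ for some $q>1$. By H\"older's inequality,
\[
|f|^2e^{-t\varphi}=|f|^2e^{-tV_\theta}\cdot e^{t(V_\theta-\varphi)}
\]
is integrable near $x$. So $f\in\Ic(t\varphi,x)$.
\end{proof}

\begin{proof}[Proof of (ii)]
We start with a standard lower bound for $V_\eta$ (compare \cite{Bou04}). Fix
$\psi\in\psh(X,\eta)$ and $\delta,A>0$ with $\eta_\psi\geq\delta\omega$ and
$\eta\leq A\omega$. Let $s\in(0,1)$. Since $\{\eta\}$ is nef, there is a smooth
$f$ with $\eta_f\geq-s\delta\omega$. Then $(1-s)f+s\psi$ is $\eta$-psh, so
$V_\eta\geq s\psi-C_s$ for some constant $C_s$.

Let $\varphi\in\Ec(X,\eta)\cap\psh(X,\theta)$. Theorem \ref{thm:criterion} for
$\eta$ gives $\rho\in\psh(X,s\omega)$ with $\varphi\geq V_\eta+\rho$. As
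$V_\theta\leq0$, we get
\[
\varphi\geq V_\theta+(s\psi+\rho-C_s).
\]
The function in parentheses is $s(A+1)\omega$-psh and $s$ is arbitrary. By
Theorem \ref{thm:criterion} for $\theta$, we conclude that
$\varphi\in\Ec(X,\theta)$.

Finally, the choice $\theta=A\omega$ gives $\Ec(X,\eta)\subset\Ec(X,A\omega)$.
Since $V_{A\omega}=0$, part (i) shows that the elements of $\Ec(X,\eta)$ have zero
Lelong numbers.
\end{proof}

\begin{remark}
The arXiv text of \cite{DDL18a} defines multiplier ideals with $|f|$ in place of
$|f|^2$. The proof covers this convention too. For $f\neq0$, apply strong openness
to $|f|e^{-tV_\theta}=|f|^2e^{-(tV_\theta+\log|f|)}$ and use H\"older's inequality
as before.
\end{remark}

\section{Further applications}\label{sec:appl}

\subsection{The envelope of a singularity type}

For an upper semicontinuous function $f$, let $P_\theta(f)$ be its largest
$\theta$-psh minorant, or $-\infty$ if there is none. Following Ross and Witt
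Nystr\"om \cite{RWN14}, set
\[
P_{[\theta,v]}(\varphi)=\Big(\lim_{C\to\infty}P_\theta(\min(v+C,\varphi))\Big)^*.
\]
For one implication below we need a convergence result. If $\theta$-psh functions
$u_j$ increase almost everywhere to $u\in\psh(X,\theta)$, then
\begin{equation}\label{eq:lsc}
\liminf_j\int_X\theta_{u_j}^n\geq\int_X\theta_u^n.
\end{equation}
This consequence of Bedford--Taylor theory is a special case of
\cite[Theorem 2.3]{DDL18b}; see also \cite[Chapter 2]{DDL25}.

\begin{theorem}[{\cite[Theorem 1.2]{DDL18a}}]
Let $\{\theta\}$ be big, $\varphi\in\Ec(X,\theta)$ and $v\in\psh(X,\theta)$. Then
$v$ has full mass exactly when $P_{[\theta,v]}(\varphi)=\varphi$.
\end{theorem}

\begin{proof}
Suppose that $v\in\Ec(X,\theta)$. Fix a $\theta$-psh function $\psi\leq0$ with
$\theta_\psi\geq2\delta\omega$ for some $\delta>0$. By Theorem
\ref{thm:criterion} there is a $\delta\omega$-psh function $\rho\leq0$ with
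$\varphi\geq V_\theta+\rho$. Likewise, for $s\in(0,1)$ there is
$h_s\in\psh(X,\delta\omega)$ with $\sup_Xh_s=0$ and $v\geq V_\theta+sh_s-C_s$. The
function
\[
w_s=(1-s)\varphi+s(\psi+\rho+h_s)
\]
is $\theta$-psh. Since $\psi\leq V_\theta$, it satisfies $w_s\leq\varphi$ and
$w_s\leq V_\theta+sh_s+O(1)\leq v+O(1)$. Hence
$w_s\leq P_{[\theta,v]}(\varphi)\leq\varphi$. By \eqref{eq:int} the $h_s$ are
bounded in $L^1$, so $w_s\to\varphi$ in $L^1$ as $s\to0$. Therefore
$P_{[\theta,v]}(\varphi)=\varphi$.

Conversely, if this equality holds, the functions
$u_j=P_\theta(\min(v+j,\varphi))$ lie in $\psh(X,\theta)$ for large $j$ and
increase almost everywhere to $\varphi$. Lemma \ref{lem:mono} and \eqref{eq:lsc}
give $\int_X\theta_v^n\geq\liminf_j\int_X\theta_{u_j}^n\geq\vol(\theta)$.
\end{proof}

\subsection{Sums of full mass potentials}

\begin{theorem}[{\cite[Theorem 1.3]{DDL18a}}]
Let $\{\theta_1\},\{\theta_2\}$ be big and $\theta=\theta_1+\theta_2$. Then
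$V_{\theta_1}+V_{\theta_2}\in\Ec(X,\theta)$ if and only if, for all
$u_i\in\psh(X,\theta_i)$,
\[
u_1+u_2\in\Ec(X,\theta)\iff u_1\in\Ec(X,\theta_1)\text{ and }u_2\in\Ec(X,\theta_2).
\]
\end{theorem}

\begin{proof}
For the ``if'' part, take $u_i=V_{\theta_i}$. Now assume that
$V_{\theta_1}+V_{\theta_2}\in\Ec(X,\theta)$ and let $\vep>0$. Below, $\rho$ and
$\rho_i$ are $\vep\omega$-psh functions supplied by Theorem \ref{thm:criterion}.
If $u_1$ and $u_2$ have full mass, then
\[
u_1+u_2\geq V_{\theta_1}+V_{\theta_2}+\rho_1+\rho_2
\geq V_\theta+\rho+\rho_1+\rho_2,
\]
so $u_1+u_2$ has full mass by the same theorem. If $u_1+u_2$ has full mass, then
\[
u_1+u_2\geq V_\theta+\rho\geq V_{\theta_1}+u_2-\sup_Xu_2+\rho.
\]
Thus $u_1\geq V_{\theta_1}+\rho-\sup_Xu_2$ almost everywhere, hence everywhere,
and $u_1\in\Ec(X,\theta_1)$. The same argument applies to $u_2$.
\end{proof}

\end{document}
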